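\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Breaking of antisymmetry for least energy nodal solutions]
{Breaking of antisymmetry for least energy nodal solutions of Hamiltonian elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Least energy nodal solutions of the H\'enon--Lane--Emden system
\[
-\Delta u=|x|^\beta|v|^{q-1}v,\quad -\Delta v=|x|^\alpha|u|^{p-1}u\quad\text{in }B,\qquad u=v=0\text{ on }\partial B,
\]
in a ball $B\subset\R^N$ are foliated Schwarz symmetric, and it is natural to expect that they are also odd. We prove that this is false in every dimension $N\geq3$. We determine the profile of all these solutions when first $\alpha\to\infty$, and then $p\to0$ with $pq\to\kappa\in(1,\frac N{N-1})$. The nodal set of the limit profile of $u$ is an equatorial disc if and only if $\kappa\leq\kappa_N$, where the threshold is explicit: $\kappa_2=2$, $\kappa_3=1+\sqrt2/3$, $\kappa_4=1+1/\pi$. Above the threshold it is a spherical cap orthogonal to $\partial B$, and every such cap occurs.
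\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\geq2$, and let $S=\partial B$. This paper is about the symmetry of sign-changing solutions of
\begin{equation}\label{eq:system}
-\Delta u=|x|^\beta|v|^{q-1}v,\qquad -\Delta v=|x|^\alpha|u|^{p-1}u\quad\text{in }B,\qquad u=v=0\text{ on }S,
\end{equation}
where $\alpha,\beta\geq0$ and the exponents $p,q>0$ satisfy
\begin{equation}\label{eq:H}\tag{H}
1>\frac1{p+1}+\frac1{q+1}>\frac{N-2}N .
\end{equation}
A \emph{least energy nodal solution} minimizes
\[
E(u,v)=\int_B\nabla u\cdot\nabla v-\frac1{p+1}\int_B|x|^\alpha|u|^{p+1}-\frac1{q+1}\int_B|x|^\beta|v|^{q+1}
\]
among the solutions whose components change sign. Bonheure, Moreira dos Santos, Ramos and Tavares \cite{BMRT} proved that such solutions exist and are foliated Schwarz symmetric: for some $e\in S$, both components depend only on $|x|$ and on the angle $\theta$ between $x$ and $e$, and are nonincreasing in $\theta$. They also showed that these solutions are not radial when the system is close to the scalar Lane--Emden equation.

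This leaves open whether the positive and negative parts are mirror images of each other, as they are for the second eigenfunctions of the Laplacian. For the scalar Lane--Emden equation in a ball they are, if the exponent is close to $1$ \cite{BBGV,GT}; for symmetry and uniqueness in the disc with large exponents, see \cite{CLZ}. Antisymmetry is known to break under Neumann conditions \cite{GW}. The closest result to ours is due to Pistoia, Rago and Vaira \cite{PRV}. They show that least energy nodal solutions of the Brezis--Nirenberg problem in a ball, with a small linear term, are odd if $N\geq26$ and are not odd if $6\leq N\leq25$. That effect comes from the competition between two different powers.

We prove that oddness fails for the pure power system \eqref{eq:system} in every dimension $N\geq3$. To our knowledge, this is the first such example for a Dirichlet problem of Lane--Emden or H\'enon type in a ball. Define
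\begin{equation}\label{eq:psi}
\psi(t)=\int_0^t\Big(\frac{s^2}{1+s^2}\Big)^{\frac{N-2}2}ds,\qquad
\kappa_N=1+\frac1{N\big(1-2^{\frac{N-4}2}\psi(1)\big)} .
\end{equation}
Thus $\kappa_2=2$, $\kappa_3=1+\sqrt2/3$ and $\kappa_4=1+1/\pi$. We will see that $1<\kappa_N<\frac N{N-1}$ for all $N\geq3$.

\begin{theorem}\label{thm:main1}
Let $N\geq3$, $\beta\geq0$ and $\kappa_N<\kappa<\frac N{N-1}$. There is $p_0>0$ with the following property. If $0<p<p_0$ and $|pq-\kappa|<p_0$, then \eqref{eq:H} holds and, for all large $\alpha$, every least energy nodal solution of \eqref{eq:system} satisfies
\[
u(0)\,v(0)>0 .
\]
In particular, there is no $O\in O(N)$ such that $u\circ O=-u$ or $v\circ O=-v$.
\end{theorem}

This follows from a description of all least energy nodal solutions on both sides of the threshold. For $1<\kappa<\frac N{N-1}$ we set
\begin{equation}\label{eq:k}
\sigma=N-(N-1)\kappa>0,\qquad k=\frac\sigma{\kappa-1},\qquad \Phi(t)=\psi(t)^k+\psi(1/t)^k .
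\end{equation}

\begin{proposition}\label{prop:threshold}
The function $\Phi$ has a unique minimum point $t_\kappa$ in $[1,\infty)$. If $\kappa\leq\kappa_N$, then $t_\kappa=1$. If $N\geq3$, then $1<\kappa_N<\frac N{N-1}$, and $\kappa\mapsto t_\kappa$ is an increasing bijection from $(\kappa_N,\frac N{N-1})$ onto $(1,\infty)$. In all cases
\begin{equation}\label{eq:EL}
\big(\psi(t_\kappa)/\psi(1/t_\kappa)\big)^{1-k}=t_\kappa^N .
\end{equation}
\end{proposition}

Given $e\in S$ and $t>0$, let $\chi_t(y)=\operatorname{sign}(|y+e|-t|y-e|)$ for $y\in S$. This function equals $1$ on the cap $\{\cot(\theta/2)>t\}$ and $-1$ on the complementary cap. Let $V_t$ be its harmonic extension to $B$, and let
\[
U_t(x)=\frac{1-|x|^2}{|x-e|^N}-t^N\frac{1-|x|^2}{|x+e|^N}.
\]

\begin{theorem}\label{thm:main2}
Let $N\geq2$, $\beta\geq0$, $1<\kappa<\frac N{N-1}$ and $\eps\in(0,1)$. There is $p_0>0$ such that, if $0<p<p_0$ and $|pq-\kappa|<p_0$, then \eqref{eq:H} holds and the following is true for all large $\alpha$. For every least energy nodal solution $(u,v)$ of \eqref{eq:system}, possibly replaced by $(-u,-v)$, there are $e\in S$ and $c_1,c_2>0$ such that
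\[
|c_1u-U_{t_\kappa}|+|c_2v-V_{t_\kappa}|<\eps\qquad\text{in }\{|x|\leq1-\eps\},
\]
and
\[
\left|\frac{\int_B|x|^\alpha(u^+)^{p+1}}{\int_B|x|^\alpha(u^-)^{p+1}}-\Big(\frac{\psi(t_\kappa)}{\psi(1/t_\kappa)}\Big)^k\right|<\eps .
\]
\end{theorem}

The nodal set of $U_t$ is $\{x\in B:|x+e|=t|x-e|\}$. It is an equatorial disc for $t=1$, and a piece of a sphere orthogonal to $S$ for $t>1$. So for $N\geq3$ every such sphere appears as a limit, and the nodal set can be as close to the boundary as we wish. For $N=2$ the limit is always a diameter.

We state plainly what is not proved. In both theorems the size of $\alpha$ depends on $p$ and $q$. For $\kappa\leq\kappa_N$ we obtain oddness of the limit profile only. We do not settle the oddness question for the system without weights, or for the scalar equation.

The mechanism is the following. As $\alpha\to\infty$, the component $v$ becomes the harmonic extension of a boundary function $w$. As $p\to0$, the function $w$ tends to $\pm1$ on two complementary caps, and the energy concentrates at their centres. The energy at each centre is the $k$-th power of its interaction with the opposite cap. If one cap has a small radius $R$, the two interactions are of order $R^{-1}$ and $R^{N-1}$. Their product is small when $N\geq3$, and for small $k$ this favours unequal caps.

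That a large H\'enon weight leads to a trace problem was observed, for the scalar Neumann problem, by Gazzini and Serra \cite{GS}. Our limit problem is a subcritical, sign-changing version of the extremal problem for harmonic extensions of Hang, Wang and Yan \cite{HWY}, whose critical case corresponds to $\kappa=\frac N{N-1}$. The passage from large powers to an exponential is familiar from the planar Lane--Emden problem \cite{AG}. As in \cite{PRV}, the symmetry is finally decided by an optimal partition problem, although a different one. Apart from standard elliptic theory, the proofs use only the results of \cite{BMRT} recalled in Theorem \ref{thm:BMRT}.

The paper is organized as follows. In Section \ref{sec:weights} we let $\alpha\to\infty$. In Section \ref{sec:partition} we solve the partition problem and prove Proposition \ref{prop:threshold}. Section \ref{sec:energy} contains matching energy estimates as $p\to0$, and in Section \ref{sec:proofs} we prove Theorems \ref{thm:main1} and \ref{thm:main2}.

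\section{The limit of large weights}\label{sec:weights}

We write $f^\pm=\max\{\pm f,0\}$ and
\[
a=\frac{p+1}p,\qquad b=q+1,\qquad b'=\frac{q+1}q,\qquad\delta=\frac1a-\frac1b,\qquad\rho=\frac1{a(1+\delta)} .
\]
In this section $p,q,\beta$ are fixed, and
\begin{equation}\label{eq:range}
a>N,\qquad 1<\frac ba<\frac N{N-1}.
\end{equation}
Then $p<1$, and \eqref{eq:H} holds because $\frac1{p+1}+\frac1{q+1}=1-\delta$. We denote by $K$ the inverse of the Dirichlet Laplacian in $B$, and by $Pw$ the harmonic extension of $w\in L^1(S)$. The kernel of $P$ is
\[
P(x,y)=\frac{1-|x|^2}{|S|\,|x-y|^N}.
\]

It is convenient to normalize the weight. Let
\[
\omega_\alpha(x)=\frac{|x|^\alpha}{d_\alpha},\qquad d_\alpha=\int_0^1r^{\alpha+N-1}(1-r)^{p+1}\,dr .
\]
Since $d_\alpha$ decays like a power of $\alpha$, we have $\omega_\alpha\to0$ locally uniformly in $B$ as $\alpha\to\infty$. If $c^{pq-1}=d_\alpha$, the map $(u,v)\mapsto(c^qu,cv)$ transforms \eqref{eq:system} into
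\begin{equation}\label{eq:normalized}
-\Delta u=|x|^\beta|v|^{q-1}v,\qquad-\Delta v=\omega_\alpha|u|^{p-1}u\quad\text{in }B,\qquad u=v=0\text{ on }S,
\end{equation}
and multiplies all energies by the same constant. From now on we work with \eqref{eq:normalized}. We write its least nodal energy as $\delta M_\alpha$, so that every least energy nodal solution satisfies
\[
\int_B\omega_\alpha|u|^{p+1}=\int_B|x|^\beta|v|^{b}=M_\alpha .
\]
The dual functional is
\[
I(w_1,w_2)=\frac1a\int_B|w_1|^a\omega_\alpha^{-1/p}+\frac1{b'}\int_B|w_2|^{b'}|x|^{-\beta/q}-\int_Bw_1Kw_2 .
\]
We call $(w_1,w_2)$ \emph{admissible} if the first two integrals are finite and both numbers
\[
D_\pm=\pm\rho\int_Bw_1^\pm Kw_2\pm(1-\rho)\int_Bw_2^\pm Kw_1
\]
are positive. In this notation, Theorems 1.1, 1.2 and 2.6 of \cite{BMRT} give the following.

\begin{theorem}[\cite{BMRT}]\label{thm:BMRT}
Least energy nodal solutions exist. The two components of each of them are foliated Schwarz symmetric with respect to the same $e\in S$. Moreover,
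\[
\delta M_\alpha=\inf\ \sup_{s_+,s_->0}I\big(s_+^{2\rho}w_1^+-s_-^{2\rho}w_1^-,\ s_+^{2-2\rho}w_2^+-s_-^{2-2\rho}w_2^-\big),
\]
where the infimum is taken over all admissible pairs.
\end{theorem}

\begin{lemma}\label{lemma:test}
Let $(w_1,w_2)$ be admissible, and let
\[
Z_\pm=\rho\int_B(w_1^\pm)^a\omega_\alpha^{-1/p}+(1-\rho)\int_B(w_2^\pm)^{b'}|x|^{-\beta/q}.
\]
Then $M_\alpha\leq Z_+(Z_+/D_+)^{1/\delta}+Z_-(Z_-/D_-)^{1/\delta}$.
\end{lemma}

\begin{proof}
We have $\rho a=(1-\rho)b'=1/(1+\delta)$. The cross terms $\int_B w_1^\pm Kw_2^\mp$ are nonnegative, and $s_\pm^{2\rho}s_\mp^{2-2\rho}\leq\rho s_\pm^2+(1-\rho)s_\mp^2$. Hence the value of $I$ in Theorem \ref{thm:BMRT} is at most
\[
\sum_\pm\Big((1+\delta)Z_\pm s_\pm^{2/(1+\delta)}-D_\pm s_\pm^2\Big)\leq\delta\sum_\pm Z_\pm(Z_\pm/D_\pm)^{1/\delta}.\qedhere
\]
\end{proof}

Let $W=W^{2,b'}(B)\cap W^{1,b'}_0(B)$. The last inequality in \eqref{eq:range} is equivalent to $\frac{N-1}{p+1}>\frac N{b'}-1$. Therefore the trace operator $W^{1,b'}(B)\to L^{p+1}(S)$ is compact. By Green's formula and density, $P$ maps $L^a(S)$ into $L^b(B)$ and
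\begin{equation}\label{eq:adjoint}
\int_Bg\,Pw=-\int_Sw\,\partial_\nu Kg\qquad\text{for }g\in L^{b'}(B),\ w\in L^a(S).
\end{equation}
Let $\pi_\alpha$ be the measure $\omega_\alpha(x)(1-|x|)^{p+1}dx$. In polar coordinates $x=ry$, it is the product of a probability measure in $r$ and the surface measure in $y$.

\begin{lemma}\label{lemma:trace}
If $\alpha_j\to\infty$ and $\varphi_j\rightharpoonup\varphi$ in $W$, then
\[
\int_B\Big|\frac{\varphi_j(ry)}{1-r}+\partial_\nu\varphi(y)\Big|^{p+1}d\pi_{\alpha_j}\to0 .
\]
\end{lemma}

\begin{proof}
Whenever $r_j\leq1$ and $r_j\to1$, we have $(\nabla\varphi_j)(r_j\,\cdot)\rightharpoonup\nabla\varphi$ in $W^{1,b'}(B)$, so the traces converge in $L^{p+1}(S)$. Hence, given $\eps>0$, there is $r_0<1$ such that
\[
\|(\partial_r\varphi_j)(r\,\cdot)-\partial_\nu\varphi\|_{L^{p+1}(S)}\leq\eps\qquad\text{for }r_0\leq r\leq1\text{ and large }j.
\]
Now $-\varphi_j(ry)/(1-r)$ is the mean of $\partial_r\varphi_j$ on the segment from $ry$ to $y$. Thus the region $\{r\geq r_0\}$ contributes at most $\eps^{p+1}$. The contribution of $\{r<r_0\}$ tends to zero, because $\omega_{\alpha_j}\to0$ uniformly there and $\varphi_j$ is bounded in $L^{p+1}(B)$.
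\end{proof}

By weak compactness and duality, the lemma gives a constant $C$ such that, for large $\alpha$,
\begin{equation}\label{eq:uniform}
\|Kg\|_{L^{p+1}(\omega_\alpha dx)}\leq C\|g\|_{b'},\qquad\|K(\omega_\alpha f)\|_b\leq C\|f\|_{L^a(\omega_\alpha dx)} .
\end{equation}

\begin{proposition}\label{prop:limit}
Assume that $\overline M:=\limsup_{\alpha\to\infty}M_\alpha<\infty$. Let $\alpha_j\to\infty$, and let $(u_j,v_j)$ be least energy nodal solutions, foliated Schwarz symmetric with respect to $e$. Then a subsequence converges locally uniformly in $B$ to a pair $(u,v)\in W\times L^b(B)$ such that
\begin{equation}\label{eq:boundary}
u=K(|x|^\beta|v|^{q-1}v),\qquad v=Pw,\qquad w=-|\partial_\nu u|^{p-1}\partial_\nu u .
\end{equation}
The function $w$ depends only on $\theta$ and is nonincreasing. Moreover,
\[
\int_B\omega_{\alpha_j}(u_j^\pm)^{p+1}\to X_\pm:=\int_S(w^\pm)^a>0,\qquad X_++X_-\leq\overline M .
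\]
\end{proposition}

\begin{proof}
Since $\|\Delta u_j\|_{b'}^{b'}\leq M_{\alpha_j}$, we may assume that $u_j\rightharpoonup u$ in $W$. Define $w$ by the last formula in \eqref{eq:boundary}. Lemma \ref{lemma:trace} gives the monotonicity of $w$, the convergence to $X_\pm$, and the bound on $X_++X_-$. Together with \eqref{eq:adjoint}, it also shows that if $g_j\rightharpoonup g$ in $L^{b'}(B)$, then
\[
\int_Bv_jg_j=\int_B\omega_{\alpha_j}|u_j|^{p-1}u_j\,Kg_j\to-\int_Sw\,\partial_\nu Kg=\int_Bg\,Pw .
\]
Hence $v_j\to v:=Pw$ strongly in $L^b(B)$, and \eqref{eq:boundary} follows.

The functions $\Delta v_j$ are bounded in $L^a_{\rm loc}(B)$ and $a>N$, so $v_j\to v$ locally uniformly. Then $\Delta u_j$ is locally bounded, and $u_j\to u$ locally uniformly as well.

Finally, $v_j^\pm\leq K(\omega_{\alpha_j}(u_j^\pm)^p)$ and $u_j^\pm\leq K((v_j^\pm)^q)$. By \eqref{eq:uniform}, $0<\|v_j^\pm\|_b\leq C\|v_j^\pm\|_b^{pq}$. As $pq>1$, these norms stay away from zero. So $v$ changes sign, and hence so does $w$.
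\end{proof}

We call a triple $(u,v,w)$ obtained in this way a \emph{limit solution}.

\section{An optimal partition of the sphere}\label{sec:partition}

For measurable $\chi:S\to[-1,1]$, define
\[
\Psi_\pm(\chi)=\int_S(1\mp\chi)\,J_\pm\ \in[0,\infty],\qquad J_\pm(y)=\frac2{|S|\,|y\mp e|^N}.
\]
The substitution $s=\cot(\theta/2)=|y+e|/|y-e|$ gives
\begin{equation}\label{eq:caps}
\Psi_+(\chi_t)=c_N\psi(t),\qquad\Psi_-(\chi_t)=c_N\psi(1/t),
\end{equation}
where $c_N>0$ depends only on $N$.

\begin{proof}[\textbf{Proof of Proposition \ref{prop:threshold}}]
If $N=2$, then $\Phi(t)=t^k+t^{-k}$ and $t_\kappa=1$. Let $N\geq3$.

\medbreak
{\it Step 1} -- $\eta(t):=t\psi'(t)/\psi(t)$ is a strictly concave function of $\zeta=t^2/(1+t^2)$.
Expanding in powers of $\zeta$, and writing $(\cdot)_j$ for the rising factorial, we find
\[
\frac1\eta=\int_0^1\frac{s^{N-2}\,ds}{(1-\zeta(1-s^2))^{\frac{N-2}2}}
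=\frac1{N-1}\sum_{j\geq0}\frac{(\frac{N-2}2)_j}{(\frac{N+1}2)_j}\,\zeta^j
=\int_0^1\frac{d\mu(s)}{1-\zeta s}=:f(\zeta),
\]
where $d\mu$ is a positive multiple of $s^{N/2-2}(1-s)^{1/2}ds$. The Cauchy--Schwarz inequality gives $2(f')^2<ff''$, that is, $(1/f)''<0$.

\medbreak
{\it Step 2} -- a monotone function.
Replacing $t$ by $1/t$ replaces $\zeta$ by $1-\zeta$. By Step 1, $\eta(t)+\eta(1/t)$ is strictly decreasing on $[1,\infty)$. It goes from $2\eta(1)$ to $N$, since $\eta(\infty)=1$ and $\eta(0^+)=N-1$. Its mean over $(1,t)$ with respect to $ds/s$, which equals $\log(\psi(t)/\psi(1/t))/\log t$, has the same properties. Therefore
\[
h(t):=1-\frac{N\log t}{\log(\psi(t)/\psi(1/t))}
\]
decreases strictly on $(1,\infty)$, from $k_N:=1-\frac N{2\eta(1)}=1-N2^{\frac{N-4}2}\psi(1)>0$ to $0$.

\medbreak
{\it Conclusion} -- Since $\psi'(t)=t^{N-2}\psi'(1/t)$, the derivative $\Phi'(t)$ has the sign of $t^N-(\psi(t)/\psi(1/t))^{1-k}$. For $t>1$ this is the sign of $k-h(t)$. Thus $t_\kappa=1$ if $k\geq k_N$, and $t_\kappa=h^{-1}(k)$ if $k<k_N$. In both cases \eqref{eq:EL} holds. It remains to note that $\kappa=1+1/(N-1+k)$, and that $k=k_N$ corresponds to $\kappa=\kappa_N$.
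\end{proof}

\begin{lemma}\label{lemma:partition}
Up to null sets, the minimizers of $\Psi_+(\chi)^k+\Psi_-(\chi)^k$ among all measurable $\chi:S\to[-1,1]$ are $\chi_{t_\kappa}$ and $\chi_{1/t_\kappa}$.
\end{lemma}

\begin{proof}
Suppose that $\Psi_+(\chi)$ and $\Psi_-(\chi)$ are finite. Then $\Psi_+(\chi)>0$, since otherwise $\chi=1$ and $\Psi_-(\chi)=\infty$. Choose $t>0$ with $\Psi_+(\chi_t)=\Psi_+(\chi)$. Then
\[
\Psi_-(\chi)-\Psi_-(\chi_t)=\int_S(\chi-\chi_t)(J_--t^{-N}J_+).
\]
The second factor has the sign of $-\chi_t$. So the integral is nonnegative, and vanishes only if $\chi=\chi_t$ a.e. We conclude by \eqref{eq:caps}, Proposition \ref{prop:threshold} and the identity $\Phi(t)=\Phi(1/t)$.
\end{proof}

\section{Asymptotics of the least energy nodal level}\label{sec:energy}

Fix $\beta\geq0$ and $1<\kappa<\frac N{N-1}$, and take exponents with $p_n\to0$ and $p_nq_n\to\kappa$. Then $a_n\to\infty$ and $\gamma_n:=b_n/a_n\to\kappa$, so \eqref{eq:range} holds for large $n$. We usually omit the index $n$ from $a$, $b$ and $\gamma$. Constants $C,c>0$ do not depend on $n$. The natural scale of the energy is
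\[
A=A_n:=a^{\frac{N-(N-1)\gamma}{\gamma-1}},\qquad\text{for which}\qquad A^{1/a}\to1,\quad(a^{N-1}A)^\gamma a^{-N}=A .
\]

Let $\HH=\{z=(\xi,\tau):\xi\in\R^{N-1},\ \tau>0\}$, and let $\Pc$ denote the Poisson kernel and the Poisson integral of $\HH$. We will use the estimates
\begin{equation}\label{eq:poisson}
P\big[|\cdot-e|^{-\frac{N-1}2}\big](x)\leq C|x-e|^{-\frac{N-1}2},\qquad
\Pc\big[|\cdot|^{-\frac{N-1}2}\big](z)\leq C|z|^{-\frac{N-1}2}.
\end{equation}
For the first one, note that $P(x,y)\leq C|x-e|^{1-N}$ where $|y-e|<|x-e|/2$, and use $P1=1$ on the rest of $S$. The second is proved in the same way. We also recall that, for $F\geq0$, the quantity $a(F^{1/a}-1)$ decreases to $\log F$ as $a\to\infty$. In particular,
\begin{equation}\label{eq:log}
\log F\leq a(F^{1/a}-1)\leq2F^{1/2}\qquad\text{for }a\geq2 .
\end{equation}

Let $\Ac$ be the set of radial nonincreasing functions $F\geq0$ on $\R^{N-1}$ with $\int F\leq1$. They satisfy $F\leq C|\xi|^{1-N}$. For $s>0$ define, with $e^{-\infty}=0$,
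\[
\Jc_s(F)=\int_\HH\exp\big(\kappa(\Pc[\log F](z)-s\tau)\big)\,dz,\qquad\Lambda=\sup_{F\in\Ac}\Jc_1(F).
\]
By Jensen's inequality and \eqref{eq:poisson}, $\exp\Pc[\log F]\leq(\Pc[F^{1/2}])^2\leq C|z|^{1-N}$. The function $|z|^{-r}e^{-c\tau}$ is integrable on $\HH$ when $N-1<r<N$. Hence $0<\Lambda<\infty$. The scaling $F\mapsto s^{N-1}F(s\,\cdot)$ shows that
\begin{equation}\label{eq:scaling}
\sup_{F\in\Ac}\Jc_s(F)=\Lambda s^{-\sigma}.
\end{equation}
We put $\Lambda_0=\Lambda^{-1/(\kappa-1)}$. The value of this constant will not matter.

To zoom in at $e$, we identify $e^\perp$ with $\R^{N-1}$ and set, for $|\xi|<\pi a$ and $0<\tau<a$,
\[
y_n(\xi)=\cos\Big(\frac{|\xi|}a\Big)e+\sin\Big(\frac{|\xi|}a\Big)\frac\xi{|\xi|},\qquad x_n(z)=\Big(1-\frac\tau a\Big)y_n(\xi).
\]
Functions of $\xi$ or $z$ obtained by this change of variables are extended by zero. The following facts come directly from the formulas.
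\begin{enumerate}[i)]
\item The Jacobians of $y_n$ and $x_n$ are $a^{1-N}$ and $a^{-N}$ times factors which are at most $1$ and tend to $1$ locally uniformly. Also, $a|y_n(\xi)-e|\geq c|\xi|$ and $a|x_n(z)-e|\geq c|z|$.
\item Write $P(x_n(z),y)\,dy=P_n(z,\xi')\,d\xi'$, where $y=y_n(\xi')$. Uniformly for $z$ in a compact subset of $\HH$, we have $P_n(z,\xi')\to\Pc(z,\xi')$ and $P_n(z,\xi')\leq C(1+|\xi'|)^{-N}$.
\item $aP(x_n(z),y)\to\tau J_+(y)$, uniformly for $z$ in a compact subset of $\HH$ and $y$ away from $e$.
\end{enumerate}

\begin{proposition}\label{prop:upper}
Let $\overline M_n=\limsup_{\alpha\to\infty}M_\alpha$ for the exponents $(p_n,q_n)$. For every $t>0$,
\[
\limsup_{n\to\infty}\overline M_n/A_n\leq\Lambda_0\big(\Psi_+(\chi_t)^k+\Psi_-(\chi_t)^k\big).
\]
\end{proposition}

\begin{proof}
Write $\Psi_\pm=\Psi_\pm(\chi_t)$ and $S_\pm=\{\chi_t=\pm1\}$. Take $F_\pm\in\Ac$ with $\int F_\pm=1$ and $F_\pm\geq c(1+|\xi|)^{-N}$, and a compact set $Q\subset\HH$ of positive measure. Let
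\[
T_\pm=\int_Q\exp\big(\kappa(\Pc[\log F_\pm]-\Psi_\pm\tau)\big)\,dz,\qquad\ell_\pm=T_\pm^{-1/(\kappa-1)} .
\]
Any $F\in\Ac$ can be replaced by a function $(1-\eps)F+c(1+|\xi|)^{-N}$ with integral $1$. So, by \eqref{eq:scaling}, $\ell_\pm$ can be made arbitrarily close to $\Lambda_0\Psi_\pm^k$. It is therefore enough to prove that $\limsup\overline M_n/A\leq\ell_++\ell_-$.

\medbreak
{\it Step 1} -- a test function on the sphere.
Let $m_\pm=(\ell_\pm a^{N-1}A)^{1/a}$, so that $m_\pm\to1$. Define
\[
w(y)=\pm m_\pm F_\pm(\xi)^{1/a}\qquad\text{for }y=\pm y_n(\xi)\in S_\pm .
\]
By i), $X_\pm:=\int_S(w^\pm)^a=(\ell_\pm+o(1))A$. In particular $w$ is bounded in $L^2(S)$. The two-sided bounds on $F_\pm$ give $w\to\chi_t$ a.e., and hence in $L^1(S)$. For $z\in Q$ we have
\[
a\Big(\frac{Pw(x_n(z))}{m_+}-1\Big)=\int_{y_n^{-1}(S_+)}P_n(z,\cdot)\,a\big(F_+^{1/a}-1\big)-\int_{S_-}aP(x_n(z),\cdot)\Big(1+\frac{w^-}{m_+}\Big).
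\]
By ii), iii), \eqref{eq:log} and dominated convergence, this tends to $\Pc[\log F_+](z)-\Psi_+\tau$, uniformly on $Q$. The same computation applies at $-e$. Thus, on the sets $Q_\pm=\pm x_n(Q)$, we have $\pm Pw\to1$ and $Pw^\mp=O(1/a)$ uniformly, and
\[
Y_\pm:=\int_{Q_\pm}|x|^\beta|Pw|^b=m_\pm^ba^{-N}(T_\pm+o(1))=(\ell_\pm^\kappa T_\pm+o(1))A=(\ell_\pm+o(1))A .
\]

\medbreak
{\it Step 2} -- an admissible pair.
Fix a large $n$ and let
\[
w_1(ry)=\omega_\alpha(ry)(1-r)^pw(y),\qquad w_2=|x|^\beta|Pw|^{q-1}Pw\;\mathbf 1_{Q_+\cup Q_-}.
\]
Then $Z_\pm=\rho X_\pm+(1-\rho)Y_\pm$ for every $\alpha$. By Lemma \ref{lemma:trace} and \eqref{eq:adjoint}, $\int_Bw_1^\pm Kg\to\int_Bg\,Pw^\pm$ as $\alpha\to\infty$, for each $g\in L^{b'}(B)$. Hence
\[
\overline D_\pm:=\lim_{\alpha\to\infty}D_\pm=Y_\pm+\rho\Big(\int_Bw_2^\pm Pw^\mp-\int_Bw_2^\mp Pw^\pm\Big).
\]
We have $\rho\leq1/a$, and by Step 1 the last two integrals are $O(A/a)$. Therefore both $\overline D_\pm$ and $Z_\pm$ equal $Y_\pm(1+o(1/a))$ as $n\to\infty$. In particular the pair is admissible for large $\alpha$. Since $1/\delta=O(a)$, we get $(Z_\pm/\overline D_\pm)^{1/\delta}\to1$. Lemma \ref{lemma:test} now gives $\overline M_n\leq(\ell_++\ell_-+o(1))A$.
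\end{proof}

It follows that $\overline M_n\leq CA$ for large $n$, so Proposition \ref{prop:limit} applies. The next result contains the matching lower bound.

\begin{proposition}\label{prop:lower}
For each large $n$, let $(u_n,v_n,w_n)$ be a limit solution with exponents $(p_n,q_n)$ and axis $e$, and let $X_\pm=\int_S(w_n^\pm)^a$. Along a subsequence, there are $t\in\{t_\kappa,1/t_\kappa\}$ and $c_0>0$ such that
\[
\frac{X_\pm}A\to\Lambda_0\Psi_\pm(\chi_t)^k,\qquad v_n\to V_t,\qquad\frac aA\,u_n\to c_0U_t,
\]
where the last two limits are locally uniform in $B$.
\end{proposition}

\begin{proof}
We write the estimates for the positive parts. Those for the negative parts follow by applying them to $-w_n(-\,\cdot)$. We pass to subsequences without further notice.

\medbreak
{\it Step 1} -- rescaling.
As $w_n$ is nonincreasing in $\theta$,
\begin{equation}\label{eq:monotone}
w_n^+(y)^a\leq CX_+|y-e|^{1-N}.
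\end{equation}
By Jensen's inequality and \eqref{eq:poisson},
\begin{equation}\label{eq:L}
Pw_n^+(x)\leq\big(P[(w_n^+)^{a/2}](x)\big)^{2/a}\leq L(x):=\big(CX_+|x-e|^{1-N}\big)^{1/a}.
\end{equation}
Hence $Y_+:=\int_B(v_n^+)^b\leq\int_B(Pw_n^+)^b\leq CX_+^\gamma$. By \eqref{eq:boundary}, \eqref{eq:adjoint} and H\"older's inequality,
\[
X_+=-\int_Sw_n^+\partial_\nu u_n\leq\int_B(v_n^+)^{b-1}Pw_n^+\leq Y_+^{1-1/b}(CX_+^\gamma)^{1/b}.
\]
This gives first $X_+\leq CX_+^\gamma$, so that $c\leq X_+\leq CA$ and $X_+^{1/a}\to1$. It then gives
\[
Y_+\geq X_+(CX_+^{\gamma-1})^{-1/(b-1)}=(1+o(1))X_+ .
\]
Let $m=(a^{N-1}X_+)^{1/a}$, which tends to $1$, and set
\[
F_n(\xi)=\big(w_n^+(y_n(\xi))/m\big)^a,\qquad H_n(z)=\big(v_n^+(x_n(z))/m\big)^a .
\]
By i), $Y_+\leq m^ba^{-N}\int_\HH H_n^\gamma=A(X_+/A)^\gamma\int_\HH H_n^\gamma$. Consequently,
\begin{equation}\label{eq:nehari}
\liminf_{n\to\infty}\Big(\frac{X_+}A\Big)^{\gamma-1}\int_\HH H_n^\gamma\geq1 .
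\end{equation}
By \eqref{eq:monotone}, $F_n\leq C|\xi|^{1-N}$. Helly's theorem and Fatou's lemma give $F_n\to F\in\Ac$ a.e. In the same way $w_n\to\chi$ a.e., where $\chi$ is nonincreasing in $\theta$ and $|\chi|\leq1$. As $w_n$ is bounded in $L^2(S)$, this convergence also holds in $L^1(S)$. We write $\Psi_\pm=\Psi_\pm(\chi)$.

\medbreak
{\it Step 2} -- for every $z\in\HH$,
\begin{equation}\label{eq:pointwise}
\limsup_{n\to\infty}H_n(z)\leq H(z):=\exp\big(\Pc[\log F](z)-\Psi_+\tau\big).
\end{equation}
Indeed, $(s^+)^a\leq\exp(a(s-1))$ for all real $s$. Hence, for every small $\eps>0$,
\[
\log H_n(z)\leq\int_{\{|\xi'|<\eps a\}}P_n(z,\cdot)\,a\big(F_n^{1/a}-1\big)+\int_{\{\theta\geq\eps\}}aP(x_n(z),\cdot)\Big(\frac{w_n}m-1\Big).
\]
The functions $a(F_n^{1/a}-1)$ tend to $\log F$ a.e., and by \eqref{eq:log} they are bounded above by $C|\xi'|^{-(N-1)/2}$. By ii) and Fatou's lemma, the upper limit of the first integral is at most $\Pc[\log F](z)$. By iii), the second integral tends to $-\tau\int_{\{\theta\geq\eps\}}(1-\chi)J_+$. Letting $\eps\to0$ we obtain \eqref{eq:pointwise}, with $H=0$ if $\Psi_+=\infty$.

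\medbreak
{\it Step 3} -- if $\Psi_+>0$, then for large $n$
\begin{equation}\label{eq:domination}
H_n(z)\leq C|z|^{1-N}e^{-c\tau}\qquad\text{in }\HH .
\end{equation}
In this case $\chi$ is not a.e.\ equal to $1$. By monotonicity, there are $\eps\in(0,\frac12)$ and a cap $\Sigma$ centred at $-e$ such that $w_n\leq1-2\eps$ on $\Sigma$ for large $n$. Since $\inf_BL\to1$, we also have $1-2\eps\leq(1-\eps)L$ in $B$. Let $\phi=P\mathbf 1_\Sigma$, and note that $\phi(x)\geq c(1-|x|)$. H\"older's inequality on $S\setminus\Sigma$ and \eqref{eq:L} yield
\[
v_n\leq L(1-\phi)^{1-2/a}+(1-\eps)L\phi\leq L\big(1-(\eps-2/a)\phi\big).
\]
Thus $(v_n^+)^a\leq CX_+|x-e|^{1-N}\exp(-ca(1-|x|))$, which gives \eqref{eq:domination}.

\medbreak
{\it Step 4} -- identification of $\chi$.
Assume that $\Psi_+>0$. Since $(N-1)\gamma\to(N-1)\kappa\in(N-1,N)$, estimate \eqref{eq:domination} provides an integrable majorant for $H_n^\gamma$. By \eqref{eq:pointwise}, Fatou's lemma and \eqref{eq:scaling},
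\begin{equation}\label{eq:chain}
\limsup_{n\to\infty}\int_\HH H_n^\gamma\leq\int_\HH H^\kappa\leq\Lambda\Psi_+^{-\sigma}.
\end{equation}
With \eqref{eq:nehari}, this gives $\liminf X_+/A\geq\Lambda_0\Psi_+^k$, also when $\Psi_+=\infty$. The same inequality is trivial when $\Psi_+=0$. Likewise $\liminf X_-/A\geq\Lambda_0\Psi_-^k$.

On the other hand, $X_++X_-\leq\overline M_n$. Proposition \ref{prop:upper} with $t=t_\kappa$ and Lemma \ref{lemma:partition} therefore show that $\chi=\chi_t$ with $t\in\{t_\kappa,1/t_\kappa\}$, and that
\[
X_\pm/A\to\ell_\pm:=\Lambda_0\Psi_\pm^k\in(0,\infty).
\]
In particular, $v_n=Pw_n\to V_t$ locally uniformly.

\medbreak
{\it Step 5} -- the limit of $u_n$.
By \eqref{eq:nehari} and \eqref{eq:chain}, we now have
\[
\int_\HH H_n^\gamma\to\int_\HH H^\kappa=\Lambda\Psi_+^{-\sigma}=\ell_+^{1-\kappa}.
\]
By Steps 2 and 3, $(H_n^\gamma-H^\kappa)^+\to0$ in $L^1(\HH)$. Hence $H_n^\gamma\to H^\kappa$ in $L^1(\HH)$, and we may assume that $H_n\to H$ a.e. Moreover, by \eqref{eq:scaling}, the smooth function $s\mapsto s^\sigma\Jc_s(F)$ attains its maximum at $s=\Psi_+$. Differentiating there, we get
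\begin{equation}\label{eq:moment}
\int_\HH\tau H^\kappa=\frac\sigma{\kappa\Psi_+}\,\ell_+^{1-\kappa}.
\end{equation}

Let $G$ be the Green function of $B$, fix $r<r'<1$, and let $|x|\leq r$. We estimate
\[
\frac aA\int_BG(x,x')\,|x'|^\beta\,v_n^+(x')^{b-1}\,dx' .
\]
By Step 3, the contribution of $\{|x'|\leq r'\}$ is exponentially small. In the remaining region we put $x'=x_n(z)$. There $aG(x,x_n(z))\leq C\tau$, and $aG(x,x_n(z))\to\tau P(x,e)$ uniformly in $x$. Also,
\[
v_n^+(x_n(z))^{b-1}=m^{b-1}H_n(z)^{\gamma-1/a},\qquad m^{b-1}a^{-N}/A\to\ell_+^\kappa .
\]
By \eqref{eq:domination}, dominated convergence and \eqref{eq:moment}, the expression above tends to $\frac{\sigma\ell_+}{\kappa\Psi_+}P(x,e)$, uniformly for $|x|\leq r$. Subtracting the analogous term for $v_n^-$, we obtain
\[
\frac aA\,u_n\to\frac{\sigma\Lambda_0}\kappa\Big(\Psi_+^{k-1}P(\cdot,e)-\Psi_-^{k-1}P(\cdot,-e)\Big).
\]
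By \eqref{eq:caps} and \eqref{eq:EL}, $\Psi_-^{k-1}=t^N\Psi_+^{k-1}$. So the limit is a positive multiple of $U_t$.
\end{proof}

\section{Least energy nodal solutions are not always odd}\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main2}}]
For small $p_0$, condition \eqref{eq:range} holds, and hence so does \eqref{eq:H}. The conclusion does not change when $u$ and $v$ are multiplied by positive constants, so we may work with \eqref{eq:normalized}.

Suppose that the theorem is false. Then there are exponents with $p_n\to0$ and $p_nq_n\to\kappa$ such that, for each $n$, the conclusion fails for some least energy nodal solutions $(u_{n,j},v_{n,j})$ with weights $\alpha_{n,j}\to\infty$ as $j\to\infty$. By Theorem \ref{thm:BMRT} and a rotation, we may assume that all of them are foliated Schwarz symmetric with respect to the same $e$.

For large $n$, Propositions \ref{prop:upper} and \ref{prop:limit} show that a subsequence in $j$ converges to a limit solution $(u_n,v_n,w_n)$. We apply Proposition \ref{prop:lower} to these limit solutions. Replacing each solution $(u,v)$ by $(-u(-\,\cdot),-v(-\,\cdot))$ exchanges $t$ and $1/t$, so we may assume that $t=t_\kappa$. By \eqref{eq:caps},
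\[
X_+/X_-\to\big(\psi(t_\kappa)/\psi(1/t_\kappa)\big)^k .
\]
Fix a large $n$ in the subsequence, and then a large $j$. The solution $(u_{n,j},v_{n,j})$ then satisfies both inequalities of the theorem, with $c_1=a_n/(c_0A_n)$ and $c_2=1$. This is a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main1}}]
By Proposition \ref{prop:threshold}, $t_\kappa>1$. Thus $U_{t_\kappa}(0)=1-t_\kappa^N<0$. Also $V_{t_\kappa}(0)<0$, because the cap $\{\chi_{t_\kappa}=1\}$ is smaller than a hemisphere. Neither value depends on $e$. Theorem \ref{thm:main2}, with $\eps$ smaller than the modulus of both, gives $u(0)v(0)>0$. Finally, an identity $u\circ O=-u$ or $v\circ O=-v$ would force that component to vanish at the origin.
\end{proof}

\end{document}
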